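# Diffusive Transport of Enstrophy in a Thermostatted Shell Model for 2D Turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the GOY shell model that conserves energy and enstrophy, with random forcing and viscosity. Each shell is coupled to a thermostat of arbitrarily small strength, which on average exchanges nothing with it. We prove that at small viscosity $\nu$ every steady state is in local equilibrium in the forward range, and we determine its spectrum. The shell enstrophy first grows as the square of the wave number, and then follows the law $(3\epsilon_\omega m/2\sigma)^{2/3}$. Here $\epsilon_\omega$ is the enstrophy flux, $m$ is the number of shells to the viscous cut-off, and $\sigma$ is given by a Green–Kubo formula. The two branches meet at a wave number of order $(\ln 1/\nu)^{1/3}$, and on the second branch the deviations from Gaussian statistics are $O(1/m)$. The $2/3$ law had previously rested on a kinetic analogy and on simulations. The model with no thermostats at all is not covered.

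## I. Introduction

A shell model keeps one variable for each octave of wave numbers, and couples nearby octaves so as to retain the quadratic invariants of the fluid. The GOY model of Gledzer [1] and Yamada and Ohkitani [2] has a version that conserves both energy and enstrophy. In this version an enstrophy cascade and enstrophy equipartition have the same spectral exponent, so the exponent does not tell which of them occurs.

Aurell, Boffetta, Crisanti, Frick, Paladin and Vulpiani [3] argued that the enstrophy diffuses. They treated the mean enstrophy $T_n$ of shell $n$ as a local temperature, assumed Fourier's law with a conductivity $\sigma\sqrt T$ as in a gas, and obtained

$$T_n\approx\Big[\frac{3\epsilon_\omega}{2\sigma}(N-n)\Big]^{2/3},\tag{1}$$

where $N$ is the dissipation shell. Their simulations supported this picture, but the argument left $\sigma$ undetermined.

Later work has remained heuristic or numerical. Ditlevsen and Mogensen [4] found that this model is the borderline between a family with a cascade and a family near equilibrium. Gilbert, L'vov, Pomyalov and Procaccia [5] noted that near equilibrium the bend in the spectrum moves to higher shells as the viscosity decreases. Vladimirova, Shavit and Falkovich [6] proposed (1), with a skewness of order $1/(N-n)$, for a related chain of triads. Tuteri, Chibbaro and Alexakis [7] observed that the cascades return when the number of modes grows with the shell number. The Gaussian equilibrium states have been constructed rigorously [8], but I know of no proof of (1) for a shell model.

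Deriving Fourier's law from deterministic dynamics is a long-standing problem, and a standard way to make it tractable is to add self-consistent thermostats [9]. With these the law was proved for harmonic crystals [10]. For anharmonic crystals, Bonetto, Lebowitz, Lukkarinen and Olla [11] proved that steady states exist and that the Green–Kubo integral is finite, and left the temperature profile open. Recently Peng, Deng and Zou [12] proved that $T^{3/2}$ is affine in a stochastic energy exchange chain between two baths at fixed positive temperatures. The present problem has three further difficulties: the viscous sink is at zero temperature, the profile is unbounded, and there is a second invariant.

We prove (1) for the GOY model with self-consistent thermostats of any strength, and identify $\sigma$. We also show that (1) fails near the force, and find what replaces it. The proof borrows the entropy balance for marginals from Holley and Stroock [13], an idea also used in [12]. It further uses Widman's hole-filling iteration [14] and Varadhan's treatment of currents under a sector condition [15].

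Section II defines the model and states the result. Section III derives the entropy balance and constructs the conductivity. Section IV shows that steady states exist and are in local equilibrium. Section V derives Fourier's law and the spectrum, and Section VI discusses the scope of the result.

## II. Shell models for 2D turbulence

### A. The GOY model in 2D

Shell $n$ has wave number $2^n$ and complex vorticity $W_n$, for $-M\le n\le N$ with $M\ge1$. Outside this range $W_n=0$. The equations are

$$dW_n=\big(W_{n+1}^*W_{n+2}^*-5W_{n-1}^*W_{n+1}^*+4W_{n-1}^*W_{n-2}^*-d_nW_n\big)dt+\sqrt\epsilon\,\delta_{n0}\,dZ.\tag{2}$$

Here $Z$ is a complex Brownian motion with $\langle|dZ|^2\rangle=dt$. The damping consists of viscosity and a drag on the lowest shell:

$$d_n=\nu4^n+\nu'\delta_{n,-M},\qquad \nu=\nu_04^{-N}.$$

The positive numbers $\epsilon,\nu',\nu_0$ and $M$ are fixed, so the inviscid limit is $N\to\infty$.

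The nonlinearity is a sum over the triads $\Delta_k=\{k-1,k,k+1\}$, $-M<k<N$. Each triad conserves the enstrophy $\sum|W_n|^2$ and the energy $\sum4^{-n}|W_n|^2$. We put $X_k=\langle\mathrm{Re}\,W_{k-1}W_kW_{k+1}\rangle$. Where $X_k$ is constant, the enstrophy flux equals $6X_k$.

Independent Gaussians with variances $T_n=1/\beta_n$ are invariant under the nonlinearity when all the thermodynamic forces

$$F_k=\beta_{k-1}-5\beta_k+4\beta_{k+1}\tag{3}$$

vanish, that is, when $\beta_n$ is a combination of $1$ and $4^{-n}$.

### B. The thermostatted GOY model

We add to (2) the Itô terms

$$-\frac{\Gamma_n}{2T_n}|W_n|^2W_n\,dt+\sqrt{\Gamma_n(T_n+|W_n|^2)}\;dZ_n,\tag{4}$$

with independent Brownian motions $Z_n$. These terms preserve the Gaussian of variance $T_n$. As with the eddy damping of Langevin closures [16], the rate is a fraction $\gamma>0$ of the local nonlinear frequency:

$$\Gamma_n=\frac\gamma3\sum_{k:\,n\in\Delta_k}\omega_k,\qquad \omega_k=\frac{p_k}{3}\sum_{n\in\Delta_k}\beta_n,\qquad p_k=\sqrt{T_{k-1}T_kT_{k+1}}.\tag{5}$$

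For a flat spectrum $\Gamma_n=\gamma\sqrt T$. In general $\omega_k\ge\sqrt{T_n}/3$ and $\Gamma_n\ge\gamma\omega_k/3$ whenever $n\in\Delta_k$.

For given positive $T_n$ the diffusion is elliptic, and every power of the enstrophy is a Lyapunov function. There is therefore a unique stationary law. It has a smooth positive density and finite moments, which depend continuously on the $T_n$. Brackets denote its averages.

The mean enstrophy supplied by thermostat $n$ is

$$Q_n=\Gamma_n\big\langle T_n+|W_n|^2-|W_n|^4/T_n\big\rangle,\tag{6}$$

and stationarity gives

$$2(X_{n+1}-5X_n+4X_{n-1})+\epsilon\delta_{n0}+Q_n=2d_n\langle|W_n|^2\rangle.\tag{7}$$

A *steady state* is a choice of the $T_n$ for which every $Q_n$ vanishes. Equation (7) is then exactly the balance of the original model, and the triads carry all the flux. The thermostats also respect the Gibbs states and the scaling symmetry of the nonlinearity.

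### C. The spectrum

Consider an isolated chain of $P$ shells with all $T_n=1$, all $\Gamma_n=\gamma$, and no force or damping. Let $J_P=6\sum_k\mathrm{Re}\,W_{k-1}W_kW_{k+1}$, and define

$$\sigma=\lim_{P\to\infty}\frac1P\int_0^\infty\langle J_P(t)J_P(0)\rangle\,dt.\tag{8}$$

**Theorem.** *Let $\gamma>0$ and $\epsilon_\omega=\epsilon(1-4^{-M})$.*

1. *The limit (8) exists, and $c\gamma/(1+\gamma)^2\le\sigma\le C/\gamma$ with absolute constants $c,C>0$.*

2. *Steady states exist for all large $N$. Each has an energy temperature $T_E$, bounded above and below independently of $N$, such that*

$$\frac1{\langle|W_n|^2\rangle}=(1+o(1))\left\{\frac{4^{-n}}{T_E}+\Big[\frac{2\sigma}{3\epsilon_\omega(N-n)}\Big]^{2/3}\right\}.\tag{9}$$

3. *The law of any fixed number of consecutive shells, starting at $n$, is within $o(1)$ in total variation of independent Gaussians with variances $T_n,T_{n+1},\dots$. For $n\ge(\ln N)^2$ the distance is $O(1/(N-n))$, and*

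$$\frac{X_n}{p_n}=(1+o(1))\,\frac{\sigma}{9(N-n)}.\tag{10}$$

*Here $o(1)$ tends to zero as $\min(n,N-n)\to\infty$, uniformly over all steady states.*

In the proof, $c$ and $C$ may depend on $\gamma,\epsilon,\nu',\nu_0,M$, but not on $N$ or on the state.

## III. The statistical mechanics approach

### A. Gaussian estimates

Put $x_n=W_n/\sqrt{T_n}$, also regarded as a vector in $\mathbb R^2$. Let $j_k=\mathrm{Re}\,x_{k-1}x_kx_{k+1}$, so that $X_k=p_k\langle j_k\rangle$. The average $\langle\cdot\rangle_0$ and the $L^2$ norm $\|\cdot\|$ refer to the density $\prod\pi^{-1}e^{-|x_n|^2}$. The Gaussian average over a set $O$ of shells is denoted by $E_O$.

The generator is

$$L=\sum_kA_k+\sum_n(\Gamma_nS_n-d_nx_n\cdot\nabla_n)+\frac{\epsilon\beta_0}4\nabla_0^2,\qquad S_n=\frac{1+|x_n|^2}4\nabla_n^2-\frac{|x_n|^2}2x_n\cdot\nabla_n.\tag{11}$$

The vector field $A_k$ moves each shell of $\Delta_k$ by the conjugate of the product of the other two. Its coefficients are $p_k\beta_{k-1}$, $-5p_k\beta_k$ and $4p_k\beta_{k+1}$, all of which are $O(\omega_k)$. It has zero divergence, so

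$$\langle A_kg\rangle_0=2p_kF_k\langle j_kg\rangle_0.\tag{12}$$

The operator $S_n$ is symmetric, with Dirichlet form

$$\mathcal E_n(f,g)=-\langle fS_ng\rangle_0=\tfrac14\langle(1+|x_n|^2)\nabla_nf\cdot\nabla_ng\rangle_0.$$

Writing $\mathcal E_n(f)=\mathcal E_n(f,f)$, we have

$$\|f-E_Of\|^2\le2\sum_{n\in O}\mathcal E_n(f),\qquad \big\||x_n|^2f\big\|^2\le C\big(\|f\|^2+\mathcal E_n(f)\big).\tag{13}$$

The first is the Gaussian Poincaré inequality. The second follows from $S_n|x_n|^2=1+|x_n|^2-|x_n|^4$, which gives

$$\langle(|x_n|^4-|x_n|^2-1)f^2\rangle_0=\langle(1+|x_n|^2)f\,x_n\cdot\nabla_nf\rangle_0\le\tfrac12\langle(|x_n|^2+|x_n|^4)f^2\rangle_0+2\mathcal E_n(f).$$

Since $E_O$ does not increase $\mathcal E_n$, the two inequalities combine into

$$\|x_ix_l(f-E_Of)\|^2\le C\sum_{n\in\Delta_k}\mathcal E_n(f)\qquad(i,l\in\Delta_k,\ O\subset\Delta_k).\tag{14}$$

For an interval $\Lambda$ of shells, let $h_\Lambda$ be the density of the stationary marginal relative to the Gaussian. Define

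$$\varphi_\Lambda=\sqrt{h_\Lambda},\qquad D_n^\Lambda=\mathcal E_n(\varphi_\Lambda),\qquad D^\Lambda=\sum_{n\in\Lambda}D_n^\Lambda,\qquad e_n^\Lambda=\Gamma_nD_n^\Lambda.$$

These quantities measure the local entropy production. They increase with $\Lambda$, because $\nabla_n\ln h_\Lambda$ is a conditional expectation of the same gradient for any larger interval. We omit $\Lambda$ when it is the whole chain.

Let $g$ depend on a fixed number of shells $\Lambda$, with $\langle g\rangle_0=0$ and $|g|\le C(1+\sum_\Lambda|x_n|^4)$. Then

$$\langle g\rangle=2\langle\varphi_\Lambda g\rangle_0+O(D^\Lambda),\qquad|\langle\varphi_\Lambda g\rangle_0|\le\|g\|\sqrt{2D^\Lambda}.\tag{15}$$

To see this, write $\varphi_\Lambda=a+\varphi'$ with $a=\langle\varphi_\Lambda\rangle_0$. We have $\langle g\rangle=2a\langle\varphi'g\rangle_0+\langle\varphi'^2g\rangle_0$. By (13), $1-a^2=\|\varphi'\|^2\le2D^\Lambda$, and the last term is $O(D^\Lambda)$. The same bound on $\|\varphi'\|$ shows that the marginal is within $O(\sqrt{D^\Lambda})$ of the Gaussian in total variation.

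The condition $Q_n\ge0$ reads $\langle|x_n|^4\rangle\le1+\langle|x_n|^2\rangle$. Hence in a steady state $\langle|x_n|^2\rangle<2$ and $\langle|x_n|^4\rangle<3$. Finally, if $g$ depends on the shells of $\Lambda$ but not on $x_i$, Gaussian integration by parts in $x_i$ gives

$$|\langle x_ig\rangle|\le C\sqrt{D_i^\Lambda\langle|g|^2\rangle},\qquad\text{hence}\quad|X_k|\le Cp_k\sqrt{D_i^\Lambda}\quad(i\in\Delta_k\subset\Lambda).\tag{16}$$

### B. Entropy balance

Stationarity gives $\langle L\ln h_\Lambda\rangle=0$. The logarithm is admitted as a test function by the standard argument [17]. One truncates the logarithm of the Lebesgue density, multiplies by a spatial cut-off, and removes first the cut-off and then the truncation. As all moments are finite, this also shows that the $D_n$ are finite.

Using (12), we obtain

$$4\sum_{n\in\Lambda}e_n^\Lambda=2\sum_{\Delta_k\subset\Lambda}F_kX_k+2\sum_{n\in\Lambda}d_n(1-\langle|x_n|^2\rangle)+\sum_{k\ \mathrm{cut}}\langle A_k\ln h_\Lambda\rangle+\epsilon\beta_0\Big(1-\frac I4\Big).\tag{17}$$

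The third sum runs over the triads that lie partly inside $\Lambda$. The last term is present only if $0\in\Lambda$. In it, $I$ is the Fisher information in $x_0$ of the Lebesgue density, and $I\langle|x_0|^2\rangle\ge4$ by the Cramér–Rao inequality.

For the whole chain, multiply (7) by $\beta_n$, sum over $n$, and substitute in (17). This gives

$$4\sum_ne_n+\frac{\epsilon\beta_0I}4=2\sum_nd_n-\sum_n\beta_nQ_n.\tag{18}$$

In a steady state, therefore, $\sum e_n\le C$ and $\beta_0\le C$.

### C. The thermodynamic forces

Let $\hat\omega_k=\max_{|l-k|\le2}\omega_l$, and let $\Lambda$ contain all shells within distance 3 of $k$. Then

$$p_k|F_k|\le C\Big(\hat\omega_k\sum_{|n-k|\le3}e_n^\Lambda\Big)^{1/2}+C\sum_{n\in\Delta_k}(d_n+\delta_{n0}).\tag{19}$$

To prove this we use $\langle Lv_k\rangle=0$ for the bounded function $v_k=\mathrm{Re}\prod_{n\in\Delta_k}x_n/(1+|x_n|^2)$. The terms of $L$ contribute as follows.

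- By (12), $\langle A_kv_k\rangle_0$ is a fixed positive multiple of $p_kF_k$. By (15) and the moment bounds, $\langle A_kv_k\rangle$ differs from it by $O(\omega_k\sqrt{D^{\Delta_k}})$.
- For $1\le|l-k|\le2$, each term of $A_lv_k$ is linear in some $x_i$ with $i\in\Delta_l\setminus\Delta_k$. By (16) its mean is $O(\omega_l\sqrt{D_i^\Lambda})$.
- For $n\in\Delta_k$, the thermostat contributes $-\Gamma_n\mathcal E_n(h_\Lambda,v_k)=O(\Gamma_n\sqrt{D_n^\Lambda})$, and $\Gamma_n\le\gamma\hat\omega_k$.
- Damping and force give the last term of (19).

Since $\omega_l\le3\Gamma_i/\gamma$ for $i\in\Delta_l$, these estimates give (19).

### D. The enstrophy conductivity

Let $L_{\rm eq}=\sum A_k+\gamma\sum S_n$ be the generator of the infinite chain at $T_n=1$, and let $\tau_i$ be the shift by $i$ shells. Consider smooth functions of finitely many shells that are bounded together with two derivatives. For such a function write $\tilde g=\sum_i\tau_ig$, and define

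$$\|g\|_*^2=\mathcal E_0(\tilde g),\qquad\mathcal J(g)=\sum_k\langle j_kg\rangle_0=\langle j_0\tilde g\rangle_0,$$

$$\mathcal B(g,\psi)=-\sum_i\langle g\,\tau_iL_{\rm eq}\psi\rangle_0=\gamma\mathcal E_0(\tilde g,\tilde\psi)-\langle\tilde gA_0\tilde\psi\rangle_0.$$

Only the finitely many translates that meet $\Delta_0$ contribute. If $g$ depends on $P$ consecutive shells, the Cauchy–Schwarz inequality gives $\|g\|_*^2\le P\sum_n\mathcal E_n(g)$.

Both $j_0$ and $A_0\tilde\psi$ are annihilated by $E_{\Delta_0}$, so we may replace $\tilde g$ by $\tilde g-E_{\Delta_0}\tilde g$ in the terms that contain them. Then (13) and (14) give

$$|\mathcal J(g)|\le C\|g\|_*,\qquad|\mathcal B(g,\psi)|\le(\gamma+C)\|g\|_*\|\psi\|_*,$$

with absolute constants. Moreover $\mathcal B(g,g)=\gamma\|g\|_*^2$, because $A_0$ is antisymmetric.

By the Lax–Milgram theorem, the completion in $\|\cdot\|_*$ contains an element $\psi_*$ with $\mathcal B(g,\psi_*)=\mathcal J(g)$ for all $g$. Put

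$$\kappa=\mathcal J(\psi_*)=\gamma\|\psi_*\|_*^2.$$

The bound on $\mathcal J$ gives $\kappa\le C/\gamma$. Taking $g=v_0$, for which $\mathcal J(v_0)>0$, gives $\kappa\ge c\gamma/(1+\gamma)^2$.

Given $\eta>0$, we approximate $\psi_*$ by a local function $\psi$ and put $\rho=j_0+L_{\rm eq}\psi$. We can arrange that

$$|\mathcal J(\psi)-\kappa|\le\eta,\qquad\Big|\sum_i\langle g\,\tau_i\rho\rangle_0\Big|\le\eta\Big(P\sum_n\mathcal E_n(g)\Big)^{1/2}\tag{20}$$

for every $g$ that depends on $P$ consecutive shells. By density, this holds for all such square-integrable $g$ with finite Dirichlet form. We call the *support* of $\rho$ an interval that contains $\Delta_0$ and all triads meeting the shells of $\psi$.

It remains to identify (8). On a chain of $P$ shells let $\Psi=\sum\tau_i\psi$, summed over the $i$ for which $\tau_i\rho$ is supported in the chain. Put $R=J_P/6+L_{\rm eq}\Psi$ and $\mathcal E=\sum\mathcal E_n$. The function $R$ differs from the sum in (20) by $O_\psi(1)$ boundary terms of mean zero. Hence (13) gives

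$$|\langle gR\rangle_0|\le(\eta\sqrt P+C_\psi)\,\mathcal E(g)^{1/2}.$$

The function $\chi=(-L_{\rm eq})^{-1}J_P/6$ satisfies $-L_{\rm eq}(\chi-\Psi)=R$. Testing with $\chi-\Psi$ gives $\gamma\,\mathcal E(\chi-\Psi)^{1/2}\le\eta\sqrt P+C_\psi$. We also have

$$|\langle J_Pg\rangle_0|\le C\sqrt{P\mathcal E(g)},\qquad\langle J_P\Psi\rangle_0=6P\mathcal J(\psi)+O_\psi(1).$$

The integral in (8) equals $6\langle J_P\chi\rangle_0$. Letting $P\to\infty$ and then $\eta\to0$, we find $\sigma=36\kappa$. This proves part 1.

## IV. Results on the steady state

### A. Temperatures and flux

Since $\Gamma_n\ge c\sqrt{T_n}$, (18) gives $D_n\le C/\sqrt{T_n}$. By (15), $\langle|W_n|^2\rangle\ge T_n/2$ once $T_n$ is large. Summing (7) gives $2\sum d_n\langle|W_n|^2\rangle=\epsilon$, and therefore

$$T_n\le C+C/d_n.\tag{21}$$

In particular $T_{-M}$ and $T_N$ are bounded.

We next exclude sharp peaks and dips in the spectrum. Call triad $k$ *balanced* if $|F_k|\le\frac16\max_{\Delta_k}\beta_n$. In a balanced triad, (3) shows that $\beta_k\ge\frac16\max_{\Delta_k}\beta_n$. It follows that

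$$4\beta_k\le\beta_{k-1}+4\beta_{k+1}\le6\beta_k,\qquad\omega_k\le3\max\big(\sqrt{T_{k-1}},\sqrt{T_{k+1}}\big).\tag{22}$$

For the last inequality, note that the three $\beta$'s sum to at most $7\beta_k$, and that one of $T_{k\pm1}$ is at most $\frac54T_k$.

Introduce the envelope $\bar\omega_k=\max_l24^{-|k-l|}\omega_l$, and let $K$ be a large constant. Suppose that $\omega_k=\bar\omega_k\ge K$. By (19),

$$\frac{|F_l|}{\max_{\Delta_l}\beta_n}\le\frac{C(1+\sqrt{\hat\omega_l})}{\omega_l}.$$

So triad $k$ is balanced, and so is any adjacent triad whose frequency is at least $\omega_k/9$.

Let $i=k\pm1$ be the hotter of the two outer shells. By (22), $\sqrt{T_i}\ge\omega_k/3$, so $i$ is not an end shell. Moreover $\omega_i\ge\sqrt{T_i}/3\ge\omega_k/9$. Thus triad $i$ is balanced, and $\beta_k\le6\beta_i$. Together with (22) this gives

$$\tfrac16\le T_{k\pm1}/T_k\le6,\qquad T_k\le\tfrac32T_{k+1},\qquad\omega_k<8\sqrt{T_k}.\tag{23}$$

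In particular, adjacent triads satisfy $\omega_{k\pm1}\ge\sqrt{T_k}/3>\omega_k/24$.

We claim that $\omega_k=\bar\omega_k$ whenever $\bar\omega_k\ge K$. Otherwise, take the exception $k$ with the largest $\bar\omega_k$. It has a neighbour $l$ with $\bar\omega_l=24\bar\omega_k$, and this neighbour is not an exception. But then $\omega_k>\omega_l/24=\bar\omega_k$, which is impossible.

Every triad therefore either satisfies (23), or has $\omega_k<K$ and temperatures below $9K^2$. Starting from the two ends of the chain, we obtain

$$T_n\le C\min(6^n,\,2^{N-n}).\tag{24}$$

To find the flux, multiply (7) for shell $i$ by $1-4^{n-i}$ and sum over $i>n$. Because both invariants are conserved,

$$\sum_{i>n}\big(2d_i\langle|W_i|^2\rangle-Q_i\big)(1-4^{n-i})=\begin{cases}6X_n,&0\le n<N,\\ \epsilon_\omega,&n=-M.\end{cases}$$

For $i>-M$, (24) gives $d_i\langle|W_i|^2\rangle\le C2^{i-N}$. Subtracting the two cases, we obtain

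$$X_n=\epsilon_\omega/6+O(2^{n-N}),\qquad0\le n<N.\tag{25}$$

### B. Existence

As in [11], we use Brouwer's theorem. For temperatures in $[\eta,1/\eta]$, let $t_n$ be the positive root of $t^2+t\langle|W_n|^2\rangle=\langle|W_n|^4\rangle$. Then $Q_n$ has the sign of $T_n-t_n$. The map that sends $T_n$ to the point of $[\eta,1/\eta]$ nearest to $t_n$ is continuous, and so has a fixed point. There, $Q_n>0$ is possible only if $T_n=\eta$, and $Q_n<0$ only if $T_n=1/\eta$.

Let $Q^+$ and $Q^-$ be the sums of the positive and negative parts of the $Q_n$. The enstrophy balance gives $Q^-\le\epsilon+Q^+$. The right side of (18) is therefore at most

$$2\sum d_n+\eta\epsilon-(\eta^{-1}-\eta)Q^+.$$

Hence $\sum e_n\le C$ and $Q^+=O(\eta)$. The proof of (21) applies, so for fixed $N$ and small $\eta$ no temperature reaches $1/\eta$. Thus all $Q_n\ge0$. The preceding estimates then hold, with an extra error $O(\eta)$ in (25).

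For large $N$ we get $X_0\ge\epsilon/10$. By (24) and $|X_0|\le Cp_0$, the temperatures $T_{-1},T_0,T_1$ are bounded below. By (23) and (24), all $\omega_k$ are bounded above independently of $\eta$. For the three shells $i,l,n$ of a triad we have $3\omega_k\ge\sqrt{T_iT_l/T_n}$, so a lower bound on two temperatures gives one on the third.

All $T_n$ are thus bounded below independently of $\eta$. For small $\eta$ none equals $\eta$, and the fixed point is a steady state.

### C. The forward range

Let $n_0$ be a large constant, and consider $n_0\le k\le N-n_0$. Here $X_k\ge\epsilon/10$, so $p_k\ge c$. Combined with the two alternatives of Section IV A, this shows that $T_k\ge c$, that neighbouring temperatures are comparable, and that $\omega_k$ and $\Gamma_k$ are comparable to $\sqrt{T_k}$.

Put $f_k=F_k/\beta_k$. Equations (16) and (19) become

$$e_k^\Lambda\ge c\beta_k^{5/2}\quad(\Delta_k\subset\Lambda),\qquad|f_k|\le C\beta_k^{1/4}\Big(\sum_{|n-k|\le3}e_n^\Lambda\Big)^{1/2}+C4^{k-N}.\tag{26}$$

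By (18) and (24), the second bound implies $|f_k|\le C\beta_k^{1/4}$.

We now estimate the cut terms in (17). Let $\Lambda=[a,b]$, $\Lambda^+=[a-2,b+2]$ and $\Lambda^-=[a+2,b-2]$. For a cut triad put $O=\Delta_k\setminus\Lambda$, $\varphi=\varphi_{\Lambda\cup O}$ and $\bar\varphi=E_O\varphi$.

Each term of $\langle A_k\ln h_\Lambda\rangle$ is bounded by $C\omega_k|\langle x_ix_l\,\xi\rangle|$, where $\xi$ is a component of $\nabla_n\ln h_\Lambda$ and $\{i,l,n\}=\Delta_k$. At least one of $i,l$ lies in $O$, so $\langle x_ix_l\xi\bar\varphi^2\rangle_0=0$. Consequently

$$|\langle x_ix_l\xi\rangle|\le\|\xi(\varphi+\bar\varphi)\|\,\|x_ix_l(\varphi-\bar\varphi)\|\le C\sum_{n'\in\Delta_k}D_{n'}^{\Lambda^+}.$$

Here we used $\|\xi\bar\varphi\|\le\|\xi\varphi\|\le4\sqrt{D_n^\Lambda}$ and (14). The result is a local Clausius inequality:

$$4\sum_{n\in\Lambda}e_n^\Lambda\le2\sum_{a<k<b}F_kX_k+C_1\sum_{n\in\Lambda^+\setminus\Lambda^-}e_n^{\Lambda^+}+C4^{b-N}.\tag{27}$$

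Its first consequence is that there are no cold shells in the middle of the range. Define the local enstrophy multiplier

$$u_k=\tfrac13(4\beta_{k+1}-\beta_k),\qquad\text{so that}\quad F_k=3(u_k-u_{k-1}).$$

Let $\ell$ be large. Since $\sum e_n\le C$, we can choose $a\in[\ell,2\ell]$ and $b\in[N-2\ell,N-\ell]$ such that the boundary sum in (27) is $O(1/\ell)$ and $e_a+e_b=O(1/\ell)$. By (26), $\beta_a$ and $\beta_b$ are $O(\ell^{-2/5})$.

By (25), $\sum F_kX_k$ telescopes up to an error $O(2^{-\ell})$. The right side of (27) is thus $O(\ell^{-2/5})$. Using (26) again, $\beta_n^{5/2}\le C\ell^{-2/5}$ for $a<n<b$. Hence

$$\beta_n\to0\quad\text{as}\quad\min(n,N-n)\to\infty.\tag{28}$$

Since $D_n\le C\beta_n^{1/2}$, (15) now gives the first assertion of part 3, and also $\langle|W_n|^2\rangle=(1+o(1))T_n$.

Enlarge $n_0$ so that $\beta_k$ is small and $|f_k|\le1$ throughout the range. The ratios $s_k=\beta_{k+1}/\beta_k$ obey

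$$s_k-1=\frac{s_{k-1}-1}{4s_{k-1}}+\frac{f_k}4.$$

Let $n_c$ be the first $k\ge n_0$ with $s_k\ge1/2$. Before $n_c$ the temperature at least doubles at each step, so by (24) $n_c<N-n_0$ for large $N$. After $n_c$ the recursion keeps $s_k\ge1/2$, and

$$|s_k-1|\le\tfrac12|s_{k-1}-1|+C\beta_k^{1/4}.$$

Since $\beta_l\le2^{k-l}\beta_k$ for $n_c\le l\le k$, iteration gives

$$|s_k-1|\le C2^{n_c-k}+C\beta_k^{1/4}\qquad(k\ge n_c).\tag{29}$$

Thus $T_k^{1/4}=(1+O(2^{n_c-k}))T_{k+1}^{1/4}+O(1)$, and summation yields

$$T_k^{1/4}\le C\big(T_l^{1/4}+|k-l|\big)\qquad(n_c\le k,l\le N-n_0).\tag{30}$$

Taking $l=N-n_0$ gives $T_k\le C(N-k)^4$. The doubling before $n_c$ then implies $n_c\le C\ln N$.

### D. Local equilibrium

Let $n_1=\lfloor(\ln N)^2\rfloor$. In this subsection and the next we take $n\ge n_1$ and $m=N-n\to\infty$, and write $q=\beta_n^{3/2}$. By (28) and (29), $s_k=1+o(1)$ uniformly for $|k-n|\le2(\ln m)^{3/2}$.

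Let $\Lambda_r=[n-r,n+r]$ and $G(r)=\sum_{k\in\Lambda_r}e_k^{\Lambda_r}$, and apply (27) to $\Lambda_r$. By monotonicity of $e_k^\Lambda$ in $\Lambda$, the boundary sum is at most $G(r+2)-G(r-2)$. By (26) and Young's inequality,

$$2\sum_{\Delta_k\subset\Lambda_r}|F_kX_k|\le G(r+2)+C\sum_{k\in\Lambda_r}\beta_k^{5/2}.$$

The viscous terms have been absorbed in the last sum, using $T_k\le C(N-k)^4$. Since $G(r-2)\le G(r)$, we obtain

$$G(r-2)\le\theta\,G(r+2)+C\sum_{k\in\Lambda_r}\beta_k^{5/2},\qquad\theta=\frac{1+C_1}{4+C_1}<1.$$

We iterate this up to radius $(\ln m)^{3/2}$, where $G\le C$. The remainder is $o(m^{-10})$, and hence $o(\beta_n^{5/2})$. The other terms form a convergent series, because $\beta_k\le(1+o(1))^{|k-n|}\beta_n$. So $G(r)\le Cr\beta_n^{5/2}$ for each fixed $r\ge1$ and large $m$.

For the window $\Lambda=\{n+1,\dots,n+P\}$ with $P$ fixed, this bound and (26) give

$$D^\Lambda\le CPq^2,\qquad|f_k|\le Cq\quad(k\in\Lambda),\tag{31}$$

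when $m$ is large. The constant $C$ is independent of $P$.

## V. Transport of enstrophy

### A. Fourier's law

Fix $\eta$, take $\psi$ and $\rho$ as in (20), and then fix $P$. Suppose that $\tau_i\rho$ is supported in the window $\Lambda$.

On this window the coefficients of $L/\sqrt{T_n}$ differ from those of $L_{\rm eq}$ by $o(1)$. By (15) and (31), the stationary and Gaussian averages of $(L_{\rm eq}-L/\sqrt{T_n})\tau_i\psi$ therefore differ by $o(q)$. We also have

$$\langle L\tau_i\psi\rangle=0,\qquad\langle L_{\rm eq}\tau_i\psi\rangle_0=0,$$

and $\langle L\tau_i\psi\rangle_0$ is given by (12), up to an exponentially small viscous term. It follows that

$$\langle L_{\rm eq}\tau_i\psi\rangle=-2\sum_kf_k\langle j_k\tau_i\psi\rangle_0+o(q).$$

By (25), $\langle j_i\rangle=\epsilon_\omega q/6+o(q)$. Add these two relations and sum over the $P-O_\psi(1)$ admissible values of $i$. With (31) we get

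$$\sum_i\langle\tau_i\rho\rangle=\frac{\epsilon_\omega}6Pq-2\mathcal J(\psi)\sum_{k\in\Lambda}f_k+O_\psi(q).\tag{32}$$

The left side of (32) is small. By (15) it equals $2\sum_i\langle\varphi_\Lambda\tau_i\rho\rangle_0+o(q)$. Extending the sum to all $i$ adds $O_\psi(1)$ nonzero terms, each of which is $O_\psi(\sqrt P\,q)$ by (15) and (31). By (20), the extended sum is at most $\eta\sqrt{PD^\Lambda}\le C\eta Pq$.

We choose $P$ large in terms of $\psi$ and $\eta$, and then $m$ large. Replacing $\mathcal J(\psi)$ by $\kappa=\sigma/36$, we find

$$\frac1P\sum_{k\in\Lambda}f_k=\Big(\frac{3\epsilon_\omega}\sigma+O(\eta)\Big)q.$$

Now $\sum_\Lambda F_k=3(u_{n+P}-u_n)$, and $u_k=(1+o(1))\beta_n$ on the window. The mean value theorem gives

$$u_n^{-3/2}-u_{n+P}^{-3/2}=\Big(\frac{3\epsilon_\omega}{2\sigma}+O(\eta)\Big)P.\tag{33}$$

This is Fourier's law with conductivity $\sigma\sqrt T$.

Sum (33) in steps of $P$ until the distance to $N$ falls below a constant depending on $\eta$. There $u^{-3/2}$ is bounded, by (24). Since $\eta$ is arbitrary,

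$$T_n^{3/2}=(1+o(1))\frac{3\epsilon_\omega}{2\sigma}(N-n)\qquad(n\ge n_1).\tag{34}$$

This proves (9) for $n\ge n_1$, where the term $4^{-n}$ is negligible. It also gives $q=(1+o(1))\,2\sigma/(3\epsilon_\omega m)$. The rest of part 3 follows from (25) and (31).

### B. The two branches

It remains to treat $n\le n_1$. Put $\beta_*=\beta_{n_1}$. By (34) it is of order $N^{-2/3}$, so $n_1\beta_*^{1/4}\to0$. By (30), $\beta_k\le C\beta_*$ for $n_c\le k\le n_1$. Before $n_c$, $\beta_k$ at least halves at each step. Hence for $\alpha=\frac14$ and $\alpha=\frac54$,

$$\sum_{l=k}^{n_1}\beta_l^\alpha\le C\beta_k^\alpha+o(\beta_*^{\alpha-1/4})\qquad(n_0\le k\le n_1).\tag{35}$$

Since $|F_l|\le C\beta_l^{5/4}$, summing $F_l=3(u_l-u_{l-1})$ gives

$$u_k=(1+o(1))\beta_*+O(\beta_k^{5/4}).$$

The identity $4\beta_{k+1}=\beta_k+3u_k$ then becomes

$$\beta_{k+1}=\tfrac14(1+\theta_k)\beta_k+\big(\tfrac34+o(1)\big)\beta_*,\qquad|\theta_k|\le C\beta_k^{1/4}\le\tfrac12,$$

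provided $n_0$ was chosen large enough.

By (35) and (28), the sum $\sum_{k=n}^{n_1}|\theta_k|$ is bounded, and tends to zero as $n\to\infty$. Solving the linear recursion, we obtain

$$\beta_n=(1+o(1))\Big(\frac{4^{-n}}{T_E}+\beta_*\Big),\qquad\frac1{T_E}=4^{n_0}\beta_{n_0}\prod_{k=n_0}^{n_1}(1+\theta_k).$$

The product and $\beta_{n_0}$ are bounded above and below, and so is $T_E$. Finally, $N-n=(1+o(1))N$ in this range, so (34) identifies $\beta_*$ with the second term of (9). The proof of the theorem is complete. ∎

## VI. Discussion

With thermostats of any strength, the picture of the forward range proposed in [3] is asymptotically exact. The shell variables become independent Gaussians, the flux obeys Fourier's law, and the constant in (1) is an equilibrium time integral. A cascade would give a flat spectrum independent of viscosity. Equation (9) excludes this, since its flat part rises as $(\ln1/\nu)^{2/3}$.

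The theorem also corrects (1). At fixed drag the forced shell does not heat up as $\nu\to0$. A range of energy equipartition opens on the small-scale side of the force, and extends to a wave number of order $(\ln1/\nu)^{1/3}$. In this range enstrophy flows from colder to hotter shells, which is possible because the second invariant makes $F_k$, and not the temperature difference, the driving force. The simulations of [3] had a long inverse range and placed the bend on the other side of the force. There is no conflict, since here $\nu\to0$ at fixed $M$.

The thermostats may be removed together with the viscosity. As the theorem holds for each $\gamma>0$, a diagonal argument gives a sequence $\gamma(N)\to0$ for which steady states exist and (34) holds, with $\sigma(\gamma(N))$, on $\sqrt N\le n\le N-\sqrt N$. The sequence can be taken to decrease so slowly that the spectrum still diverges.

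Several questions remain open. We have not treated $\gamma=0$, nor shown that $\sigma(\gamma)$ has a finite positive limit as $\gamma\to0$. The cubic friction in (4) is used in (13), so the proof does not apply as it stands to linear Langevin thermostats. We have not proved that the steady state is unique, although all steady states obey the theorem. A long inverse range, $M\to\infty$, would require a separate analysis.
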